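\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb CP^1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\ii}{\mathsf i}
\newcommand{\dd}{\mathrm d}
\newcommand{\ev}{\operatorname{ev}}

\title{The Energy of Twistor Sections as a Moment Map:\\ A Local Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rotating circle action on a hyperK\"ahler manifold induces an action on the
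space of holomorphic sections of its twistor space. Beck, Biswas, Heller and
R\"oser proved that the energy, which is the residue of Hitchin's meromorphic
connection along a section, is a moment map for this action. We obtain their
theorem from Cartan's formula by a computation at one point of $\CP$. The moment
map equation is proved without the real structure, the residue theorem or the
hyperholomorphic line bundle, and it holds for sections with any normal bundle.

\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 53C26; 53C28; 53D20
\end{abstract}

\section{Introduction}

The moduli space of Higgs bundles on a compact Riemann surface is hyperK\"ahler,
and multiplication of the Higgs field by a phase defines a circle action on it
\cite{Hitchin87}. The moment map of this action is, up to a constant factor, the
energy of the corresponding harmonic map. Each point of the moduli space gives a
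holomorphic section of the twistor space, which in this case is the
Deligne--Hitchin moduli space \cite{Simpson}. Beck, Heller and R\"oser
\cite{BHR} extended the energy to a holomorphic function on the space of
sections.

This construction applies to any hyperK\"ahler manifold $M$ with a rotating
circle action. Under an integrality condition, Haydys \cite{Haydys} found a
hyperholomorphic line bundle on $M$, and Hitchin \cite{Hitchin13} equipped the
corresponding line bundle $L_Z$ on the twistor space $Z$ with a meromorphic
connection. The energy $\cE(s)$ of a section $s$ is the residue at $0\in\CP$ of
the pullback of this connection by $s$ \cite{BHR}. The sections with the same
normal bundle as a twistor line form a complexification $\cS'$ of $M$, whose
geometry was studied by Jardim and Verbitsky \cite{JV}. In particular, the
invariant K\"ahler form extends to a holomorphic symplectic form $\Omega_0$ on
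$\cS'$. Beck, Biswas, Heller and R\"oser \cite[Theorem~3.3]{BBHR} proved that
$\cE$ is a moment map for the circle action on $(\cS',\Omega_0)$, so that its
critical points are the fixed sections. Our purpose is to give a simpler proof
of this theorem.

The proof in \cite{BBHR}, which is the only earlier one we know, has three
steps. The normal bundle is used to split a tangent vector into a part vanishing
at $0$ and a part vanishing at $\infty$. The first part is handled by a
computation. The second is reduced to the first by the real structure, together
with the residue theorem, which relates the energies of a section and of its
conjugate to the degree of $s^*L_Z$.

We show that a computation at $0$ handles all tangent vectors at once (see
Theorem~\ref{thm:main}). If $X$ generates the action and $\omega_+$ is the
holomorphic symplectic form of $M$, then Cartan's formula gives
$\dd(\iota_X\omega_+)=\ii\omega_+$. Pulled back to a family of sections, this
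identity exchanges the derivative along the family for the derivative along
$\CP$, and the result is the moment map equation. The identity itself is
classical \cite{HKLR,Hitchin13}, and the exchange of derivatives is the usual
step in the proof of Noether's theorem. For variations vanishing at $0$ our
computation reduces to the one in \cite{BBHR}. Since the argument is local, the
equation needs no integrality condition and holds at every section, including
the singular points of the space of sections (see Corollary~\ref{cor:all}).

The paper is organized as follows. Section~\ref{s:sections} recalls the space of
sections and its symplectic form. Section~\ref{s:energy} introduces the energy
and proves the theorem. Section~\ref{s:AW} is a supplement, independent of this
proof. It shortens the comparison made in \cite{BBHR} between Hitchin's
connection and the Atiyah--Ward connection, and corrects a sign in it.

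\section{Holomorphic sections of a twistor space}\label{s:sections}

\subsection{The twistor fibration}

Let $(M,g,I,J,K)$ be a hyperK\"ahler manifold of complex dimension $2d$, with
K\"ahler forms $\omega_L=g(L\cdot,\cdot)$ for $L=I,J,K$. Put
$\omega_\pm=\omega_J\pm\ii\omega_K$. The twistor space $Z$ is a complex manifold
with underlying smooth manifold $\CP\times M$, and the projection
$\varpi\colon Z\to\CP$ is holomorphic \cite[Section~3\,(F)]{HKLR}. We write
$Z_\lambda$ for its fibres and $T_\varpi Z$ for the vertical tangent bundle. For
a suitable affine coordinate $\lambda$, in which $Z_0=(M,I)$, the closed forms
\begin{equation}\label{eq:omega}
\omega_\lambda=\omega_+-2\ii\lambda\,\omega_I+\lambda^2\omega_-
\end{equation}
on $M$ define a holomorphic section $\omega=\omega_\lambda\otimes\partial_\lambda$
of $(\Lambda^2T^*_\varpi Z)(2)$ which is non-degenerate on every fibre.

We write a section of $\varpi$ as $s(\lambda)=(\lambda,u(\lambda))$ with $u$ a
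map to $M$. Its normal bundle is $N_s=s^*T_\varpi Z$, and sections of $N_s$ are
vector fields on $M$ along $u$. We use the Wirtinger derivatives
$\partial_\lambda$, $\partial_{\bar\lambda}$, set $\dot u=\partial_\lambda u$,
and extend forms complex linearly to $TM\otimes\C$.

Let $\cS$ be the complex space of holomorphic sections of $\varpi$, and let
$\cS'\subset\cS$ be the open subset where $N_s\cong\cO(1)^{\oplus2d}$. There
$H^1(\CP,N_s)=0$, so by Kodaira's theorem \cite{Kodaira} the space $\cS'$ is a
complex manifold with $T_s\cS'=H^0(\CP,N_s)$, and the evaluation map
$\ev(\lambda,s)=s(\lambda)$ is holomorphic. The sections with constant $u$ are
the twistor lines, and they embed $M$ in $\cS'$.

\subsection{The holomorphic symplectic form}

For a holomorphic section $s$ and holomorphic sections $V$, $W$ of $N_s$, all
defined near $\lambda=0$, set
\begin{equation}\label{eq:Omega}
\Omega_0(V,W)=\frac{\ii}{2}\,\partial_\lambda\big|_{\lambda=0}\,
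\omega_\lambda\bigl(V(\lambda),W(\lambda)\bigr).
\end{equation}
This is the form of \cite[Section~2.3]{BBHR}. By \eqref{eq:omega}, it restricts
to $\omega_I$ on $M$. We recall why it is symplectic.

\begin{Lemma}\label{lem:symp}
The form $\Omega_0$ is a holomorphic symplectic form on $\cS'$.
\end{Lemma}

\begin{proof}
The pullback of $\omega_\lambda$ by $\ev(\lambda,\cdot)$ is a closed holomorphic
two-form on $\cS'$ which is polynomial in $\lambda$, and $\Omega_0$ is a multiple
of one of its coefficients. At $s\in\cS'$, write $N_s=\C^{2d}\otimes\cO(1)$.
Then $s^*\omega$ is a constant symplectic form $\beta$ on $\C^{2d}$, and
\[
\Omega_0(a+b\lambda,\,a'+b'\lambda)
=\tfrac{\ii}{2}\bigl(\beta(a,b')+\beta(b,a')\bigr)
\]
is non-degenerate.
\end{proof}

\section{The circle action and the energy}\label{s:energy}

\subsection{Rotating actions}

Suppose that $S^1$ acts isometrically on $M$ with generator $X$, preserving
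$\omega_I$ and acting with weight one on $\omega_+$, that is,
$\mathcal L_X\omega_+=\ii\omega_+$. Let $\mu\colon M\to\ii\R$ be a moment map for
$\omega_I$, and put $\alpha=\iota_X\omega_+$. The moment map equation on $M$ and
Cartan's formula read
\begin{equation}\label{eq:cartan}
\dd\mu=\ii\,\iota_X\omega_I,\qquad \dd\alpha=\ii\,\omega_+ .
\end{equation}

The circle acts holomorphically on $Z$ by
$\zeta.(\lambda,m)=(\zeta\lambda,\zeta.m)$, and on sections by
$(\zeta.s)(\lambda)=\zeta.s(\zeta^{-1}\lambda)$. Thus $u(\lambda)$ is sent to
$\zeta.u(\zeta^{-1}\lambda)$. By the chain rule, the generator $\widehat X$ of
the action on sections is
\begin{equation}\label{eq:Xhat}
\widehat X_s(\lambda)=X_{u(\lambda)}-\ii\lambda\,\dot u(\lambda)
+\ii\bar\lambda\,\partial_{\bar\lambda}u(\lambda).
\end{equation}

\subsection{The energy}

The \emph{energy} of a holomorphic section $s=(\lambda,u)$ defined near
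$\lambda=0$ is
\begin{equation}\label{eq:E}
\cE(s)=\mu\bigl(u(0)\bigr)-\tfrac12\,\alpha\bigl(\dot u(0)\bigr).
\end{equation}
On twistor lines it equals $\mu$.

This is the functional of \cite[Section~3.2]{BBHR}. Indeed, when
$[\omega_I/2\pi]$ is integral, Hitchin's connection $\nabla$ on $L_Z$
\cite{Hitchin13} has the following form, in the normalization of
\cite[Section~3.1]{BBHR}. Put $\sigma=\ii\lambda\partial_\lambda$. The local
connection forms are $\widetilde\varphi/\sigma$, where $\widetilde\varphi$ is a
local holomorphic section of $T^*Z(2)$ that agrees along $Z_0\cup Z_\infty$ with
the \emph{residue}
\begin{equation}\label{eq:residue}
\varphi=\bigl(\mu\,\dd\lambda-\tfrac12\,\iota_X\omega_+
+\tfrac12\lambda^2\,\iota_X\omega_-\bigr)\otimes\partial_\lambda .
\end{equation}
(In \cite{BBHR} the last two terms are written using
$\dd^c_J\mu\pm\ii\,\dd^c_K\mu=\mp\iota_X\omega_\pm$, where
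$\dd^c_L\mu=-\dd\mu\circ L$.) The energy is defined there as $s^*\varphi$ at
$\lambda=0$, which is \eqref{eq:E}. We use only \eqref{eq:E} in this section, so
we do not assume integrality.

\begin{Remark}
The signs are fixed by requiring that \eqref{eq:Omega} and \eqref{eq:E} be the
formulas used in the proof of \cite[Theorem~3.3]{BBHR}, and that
$\Omega_0|_M=\omega_I$ as stated there. For this, the coordinate in
\cite[(2.4)]{BBHR} has to be replaced by its negative, as we did in
\eqref{eq:omega}. The circle is oriented as in \cite[(3.2)]{BBHR}, whereas
\cite[(3.1)]{BBHR} corresponds to the opposite orientation.
\end{Remark}

\subsection{The moment map equation}

Part (b) of the following theorem is \cite[Theorem~3.3]{BBHR}.

\begin{Theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[\rm(a)] Let $s_t$ be a smooth one-parameter family of holomorphic sections
over a neighbourhood of $\lambda=0$. Put $s=s_0$ and $V=\partial_t|_{t=0}\,s_t$.
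Then
\[
\partial_t\big|_{t=0}\,\cE(s_t)=\ii\,\Omega_0(\widehat X_s,V).
\]
\item[\rm(b)] The energy is a holomorphic moment map for the circle action on
$(\cS',\Omega_0)$, that is, $\dd\cE=\ii\,\Omega_0(\widehat X,\cdot)$. Its
critical points in $\cS'$ are exactly the fixed points of the action.
\end{enumerate}
\end{Theorem}

\begin{proof}
Write $s_t(\lambda)=(\lambda,u(\lambda,t))$, so that $V=\partial_tu$. Pull back
$\dd\alpha=\ii\omega_+$ by $u$ and evaluate it on the commuting vector fields
$\partial_\lambda$ and $\partial_t$. This gives
\begin{equation}\label{eq:exchange}
\partial_\lambda\bigl(\alpha(V)\bigr)-\partial_t\bigl(\alpha(\dot u)\bigr)
=\ii\,\omega_+(\dot u,V).
\end{equation}
By \eqref{eq:omega} and \eqref{eq:Xhat}, up to smooth multiples of $\lambda^2$
and of $\bar\lambda$,
\[
\omega_\lambda(\widehat X_s,V)\equiv
\alpha(V)-\ii\lambda\,\omega_+(\dot u,V)-2\ii\lambda\,\omega_I(X,V).
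\]
The omitted terms are killed by $\partial_\lambda|_{\lambda=0}$. Hence, at
$\lambda=t=0$,
\begin{align*}
\ii\,\Omega_0(\widehat X_s,V)
&=-\tfrac12\Bigl(\partial_\lambda\bigl(\alpha(V)\bigr)
-\ii\,\omega_+(\dot u,V)\Bigr)+\ii\,\omega_I(X,V)\\
&=-\tfrac12\,\partial_t\bigl(\alpha(\dot u)\bigr)+\partial_t\bigl(\mu(u)\bigr)
=\partial_t\,\cE(s_t),
\end{align*}
by \eqref{eq:exchange} and \eqref{eq:cartan}. This proves (a).

Applying (a) to curves in $\cS'$ gives $\dd\cE=\ii\,\Omega_0(\widehat X,\cdot)$.
The right-hand side is complex linear, so $\cE$ is holomorphic. The equation also
gives $\dd\cE(\widehat X)=0$ and $\mathcal L_{\widehat X}\Omega_0=0$, so $\cE$
and $\Omega_0$ are invariant. By Lemma~\ref{lem:symp}, $\dd\cE$ vanishes exactly
where $\widehat X$ does. Since $S^1$ is connected, these are the fixed points.
\end{proof}

The normal bundle plays no role in part (a), and this has the following
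consequence.

\begin{Corollary}\label{cor:all}
The energy is holomorphic on $\cS$, and
$\dd\cE_s(V)=\ii\,\Omega_0(\widehat X_s,V)$ for every $s\in\cS$ and every vector
$V$ in the Zariski tangent space $H^0(\CP,N_s)$. In particular, every fixed
section is a critical point.
\end{Corollary}

\begin{proof}
By \eqref{eq:E}, the energy is a smooth function on the complex manifold
$\mathcal J$ of one-jets at $0$ of local holomorphic sections. Choose holomorphic
coordinates near $s(0)$, one of which is $\lambda$. In these coordinates, any
local holomorphic section $V$ of $N_s$ is tangent to the family of local sections
$s+tV$. So Theorem~\ref{thm:main}\,(a) computes the differential of $\cE$ on
$\mathcal J$ and shows that it is complex linear. Now pull back by the
holomorphic jet map $\cS\to\mathcal J$, whose differential sends $V$ to its
one-jet.
\end{proof}

\begin{Example}
Take $M=\C^2$ with
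$\omega_I=\frac{\ii}2(\dd z\wedge\dd\bar z+\dd w\wedge\dd\bar w)$,
$\omega_+=\dd z\wedge\dd w$ and $\zeta.(z,w)=(z,\zeta w)$, so that
$\mu=-\frac{\ii}2|w|^2$. Then $\omega_\lambda=\dd v\wedge\dd\xi$ for
$v=z-\lambda\bar w$ and $\xi=w+\lambda\bar z$. The sections are
$v=v_0+v_1\lambda$, $\xi=\xi_0+\xi_1\lambda$, and
\[
\Omega_0=\tfrac{\ii}2(\dd v_0\wedge\dd\xi_1+\dd v_1\wedge\dd\xi_0),\qquad
\widehat X=\ii\xi_0\partial_{\xi_0}-\ii v_1\partial_{v_1},\qquad
\cE=\tfrac{\ii}2\,v_1\xi_0 ,
\]
in agreement with Theorem~\ref{thm:main}.
\end{Example}

\section{Comparison with the Atiyah--Ward connection}\label{s:AW}

The energy also enters the comparison of connections in
\cite[Theorem~3.14]{BBHR}. We follow the idea of that proof, with Liouville's
theorem in place of the cohomological arguments.

Assume that $[\omega_I/2\pi]$ is integral, and let $\cS^0\subset\cS'$ be the open
subset where $s^*L_Z$ is trivial. Let $\pi_2\colon\CP\times\cS^0\to\cS^0$ be the
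projection. The Atiyah--Ward transform of $L_Z$ is the line bundle
$(\pi_2)_*\ev^*L_Z$. A local frame for it over $U\subset\cS^0$ is a nowhere
vanishing holomorphic section $e$ of $\ev^*L_Z$ over $\CP\times U$. If
$V\in T_s\cS^0$ vanishes at $x\in\CP$, then $V$ is tangent at $(x,s)$ to a fibre
of $\ev$, along which $\ev^*L_Z$ is canonically trivial. The Atiyah--Ward
connection is defined by the condition that, for all such $V$ and $x$, the value
$(\nabla^{\rm AW}_Ve)(x)$ is the derivative of $e$ in this trivialization.

Since $N_s\cong\cO(1)^{\oplus2d}$, we can write $\widehat X_s=X^0+X^\infty$
uniquely with $X^0(0)=0$ and $X^\infty(\infty)=0$. On $\CP\times\cS^0$ define the
$\cO(2)$-valued one-form
\[
\phi=\cE\,\dd\lambda\otimes\partial_\lambda
-\tfrac12\,\omega(X^\infty-X^0,\,\cdot\,),
\]
where the second term acts on vectors tangent to $\cS^0$.

\begin{Proposition}\label{prop:AW}
On $\CP\times\cS^0$ we have $\ev^*\nabla=\pi_2^*\nabla^{\rm AW}+\phi/\sigma$.
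\end{Proposition}

\begin{proof}
Let $A$ and $B$ be the connection forms of $\ev^*\nabla$ and $\nabla^{\rm AW}$ in
a frame $e$. On $\CP\times\{s\}$, the form $A$ has at most simple poles, at $0$
and $\infty$. Its polar part at $0$ is $\cE(s)\,\dd\lambda/(\ii\lambda)$, so it
equals this form. The claim therefore holds in the $\CP$ direction.

For $V\in T_s\cS^0$, consider the meromorphic function $f=A(V)-\phi(V)/\sigma$ on
$\CP$. By \eqref{eq:residue}, the residue restricts on vertical vectors to
$-\frac12\iota_X\omega$ along $Z_0$ and to $+\frac12\iota_X\omega$ along
$Z_\infty$. The section $X^\infty-X^0$ takes the value $X$ at $0$ and $-X$ at
$\infty$. Hence $f$ has no poles and is constant. If $V(x)=0$ for some
$x\in\C^*$, then $\phi(V)$ vanishes at $x$, and $f(x)=A(V)(x)=B(V)$ by the
definition of $\nabla^{\rm AW}$. Such vectors span $T_s\cS^0$, so $f=B(V)$ for
all $V$.
\end{proof}

\begin{Remark}
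In \cite[Lemma~3.12]{BBHR} the form $\phi$ is written with $X^\infty+X^0$ in
place of $X^\infty-X^0$. That choice cancels the pole at $0$ but doubles the pole
of $A(V)$ at $\infty$, because of the change of sign in \eqref{eq:residue}. With
$\phi$ as above, Proposition~\ref{prop:AW} is \cite[Theorem~3.14]{BBHR}. The
moment map theorem is not affected.
\end{Remark}

\end{document}
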